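# Exact correlators of supersymmetric Wilson loops on $S^2$ and their supergravity limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the matrix model conjectured for correlators of 1/8 BPS Wilson loops on a two-sphere in $\mathcal N=4$ Yang-Mills theory. The derivation covers any number of nested fundamental loops of arbitrary smooth shape, at finite $N$ and any coupling. It combines Ward identities with the localization of the 1/2 BPS circle, and does not need the unknown one-loop determinant of the two-dimensional localization. At strong coupling we sum the exchange of all supergravity modes between two worldsheets at finite separation and recover the matrix model. This removes the mismatch reported by Bassetto et al., which we trace to two omitted families of modes and to the normalization of one propagator.

## 1 Introduction

Wilson loops in $\mathcal N=4$ SYM are dual to string worldsheets in $AdS_5\times S^5$ [1], and some of them can be followed all the way from weak to strong coupling. The basic example is the 1/2 BPS circle. Its Gaussian matrix model was conjectured in [2] and derived by localization in [3].

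Drukker, Giombi, Ricci and Trancanelli [4] found 1/8 BPS loops of arbitrary shape on $S^2$ and conjectured that they are computed by the zero-instanton sector of YM$_2$. Pestun [5] localized the path integral to a two-dimensional theory, but left the one-loop determinant uncomputed. The conjecture follows if this determinant is one. Later developments [9, 10, 11] build on that localization, and to our knowledge the determinant has not been evaluated.

Correlators give a sharp test. Their matrix model was obtained from YM$_2$ in [6, 7]. Bassetto, Griguolo, Pucci, Seminara, Thambyahpillai and Young [8] confirmed it numerically at order $g^6$ for two families of latitudes. They also computed the supergravity exchange between two distant latitudes and found the wrong coefficient. Among the explanations they raised were a non-trivial determinant and surviving string modes. The disagreement was recorded as open in [10].

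In this paper we settle both sides of this test. In the gauge theory we show that the loops act as operators on the space of 1/2 BPS states. There they obey a first-order equation in the enclosed area, whose initial condition is the 1/2 BPS circle and whose solution is the conjectured matrix model. In supergravity we show that all exchanged states cancel except one for each Kaluza-Klein level, and that the survivors reproduce the matrix model. We also exhibit the cancellation mode by mode at the order where [8] found the mismatch.

Several ingredients come from earlier work. The cohomological argument is of the type used in [13], and the oscillator description of 1/2 BPS states is that of [14]. Area derivatives were related to insertions on the loop in [15], assuming YM$_2$. Our jump formula is the counterpart of the two-dimensional Gauss law, and is close in spirit to the relations between stress tensor and displacement in [16]. That the exchange of $\mathrm{Tr}(\Phi_3+i\Phi_4)^J$ alone matches the matrix model was observed in [7]. The couplings of these operators to the latitude and two-longitude strings were computed in [12, 9], and invariance of the classical string action under area-preserving deformations was shown in [6].

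Section 2 fixes conventions and states the results and the inputs. Section 3 contains the gauge theory derivation and Section 4 the supergravity computation. We conclude in Section 5, and three appendices collect the longer calculations.

## 2 The loops, their supersymmetry and their correlators

We map $S^2$ conformally to the plane $x_3=x_4=0$, with coordinates $x_i$, $i=1,2$. The point $x$ corresponds to the unit vector $n=(2x_1,2x_2,1-x^2)/(1+x^2)$. The loops of [4] are

$$
W(C)=\frac1N\,\mathrm{Tr}\,P\exp\oint_C i\mathcal A,\qquad i\mathcal A=iA+\tfrac12(1+x^2)\,(n\times dn)\cdot\vec\Phi ,\tag{2.1}
$$

with $\vec\Phi=(\Phi_1,\Phi_2,\Phi_3)$. The scalar term is $|dx|\,\Theta\cdot\Phi$, where $\Theta$ is the unit vector along $n\times dn$. The latitude at polar angle $\theta$ is the circle of radius $r=\tan\frac\theta2$. It encloses the area $A=2\pi(1-\cos\theta)$ and has $\Theta=(-\cos\theta\cos t,-\cos\theta\sin t,\sin\theta)$.

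We also need the local operators of [9]. With $Z=\Phi_3+i\Phi_4$ and the null vector $Y=(1+x^2)(n,i,0,0)$, set

$$
E(x)=Y\cdot\Phi=Z+2x_i\Phi_i-x^2\bar Z,\qquad O(x)=\mathrm{Tr}\,E^2 .\tag{2.2}
$$

Split the ten-dimensional gamma matrices as $(\gamma_\mu,\rho_I)$, and take the supersymmetry parameter $\epsilon=\epsilon_0+x^\mu\gamma_\mu\epsilon_1$ with

$$
(\gamma_1-i\rho_2)\epsilon_0=(\gamma_2+i\rho_1)\epsilon_0=(\rho_3+i\rho_4)\epsilon_0=0,\qquad \epsilon_1=\rho_3\gamma_1\rho_1\epsilon_0 .\tag{2.3}
$$

The first three conditions say that $\mathcal A_i$ and $E$ are invariant at the origin. On the plane $\epsilon=(1+x_i\rho_i\rho_3)\epsilon_0$, which is proportional to $\epsilon_0$ acted on by the R-rotation taking $n(0)$ to $n(x)$. Hence $\mathcal A_i$ and $E$ are invariant everywhere on the plane.

There are two solutions, with $M_{34}=\pm\frac12$. They are the supercharges of [9], and they commute with the twisted $SO(3)$ that rotates $n$ and $\vec\Phi$ together. We pick one and call it $\mathcal Q$.

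**First result.** Let $C_1,\dots,C_n$ be disjoint smooth simple loops bounding discs $D_1\subset\dots\subset D_n$ of areas $A_j$. Put $\tilde A_j=4\pi-A_j$, and let $\nu_j=\pm1$ according to whether $D_j$ lies to the left or the right of $C_j$. Then, for gauge group $U(N)$ and any coupling $g$,

$$
\Big\langle\prod_j W(C_j)\Big\rangle=\Big\langle\prod_j\frac1N\mathrm{Tr}\,e^{\nu_jX_j}\Big\rangle,\qquad
\big\langle (X_j)^u{}_v\,(X_k)^{u'}{}_{v'}\big\rangle=g^2\,\frac{A_j\tilde A_k}{(4\pi)^2}\,\delta^u_{v'}\delta^{u'}_v\quad(j\le k),\tag{2.4}
$$

where the $X_j$ are Gaussian matrices. For $SU(N)$ they are traceless. Any two disjoint simple loops on the sphere are nested in this sense.

**Second result.** Take $SU(N)$, two loops with $\nu_j=1$, and write $A_j=2\pi(1-\cos\theta_j)$. At large $N$ and large $\lambda=g^2N$, formula (2.4) becomes [6, 7]

$$
\frac{\langle W_1W_2\rangle}{\langle W_1\rangle\langle W_2\rangle}-1=\frac{\lambda}{4N^2}\sin\theta_1\sin\theta_2\sum_{J\ge2}J\,q^J,\qquad q=\frac{\tan(\theta_1/2)}{\tan(\theta_2/2)} .\tag{2.5}
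$$

We show that (2.5) is the complete tree-level supergravity exchange for any two latitudes. The same holds for any two stable BPS discs whose boundaries are separated by a circle.

We work at the level of rigour usual in quantum field theory. We take $\mathcal N=4$ SYM to be a unitary superconformal theory, with radial quantization, a local operator expansion near a line, and non-anomalous Ward identities. In addition, Section 3 uses three published results.

**(a)** Two- and three-point functions of 1/2 BPS operators equal their free values at any $N$ [17].

**(b)** On $S^4$, the 1/2 BPS circle together with chiral and antichiral operators at the poles localizes to the Gaussian matrix model [3]. The determinants cancel and instantons do not contribute [18]. The loop becomes $\frac1N\mathrm{Tr}\,e^X$ with $\langle XX\rangle=g^2/4$, and the flat-space chiral operators become normal-ordered polynomials in $X$ [19].

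**(c)** On the 1/2 BPS line, an operator with charge $k>0$ under a rotation in one plane of the unbroken $SO(5)$ has dimension at least $k$. Equality holds only for primaries of 1/2 BPS multiplets. These are scalars under transverse rotations and cannot recombine into long multiplets [20].

## 3 Exact analysis of the correlators

We work with $SU(N)$. For $U(N)$ the overall $U(1)$ is free, and its Gaussian contribution, computed in [4], restores the traces of the $X_j$. We take $\nu_j=1$. A reversed loop is the same loop in the antifundamental representation, and is treated identically with $X\to-X$.

### 3.1 Reduction to 1/2 BPS states

Quantize radially about the origin. Let $\Delta$ be the dilatation generator and $R=R_{34}$, so that $[R,Z]=Z$. The operator $H=\Delta-R$ is non-negative. Its kernel consists of the 1/2 BPS states made of traces of powers of $Z$, and we call $\Pi$ the projector onto it.

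We first show that $H$ is $\mathcal Q$-exact. Conditions (2.3) imply $(\gamma_{12}+\rho_{12})\epsilon_0=0$. Thus $\epsilon_0$ involves only the two weights $(M_{12},R_{12})=\pm(\frac12,-\frac12)$. Both occur, because $\epsilon_0$ is an eigenvector of $\gamma_1\rho_2$, which exchanges them. The same is then true of $\epsilon_1$, and so

$$
\mathcal Q=Q_1+c_1\tilde Q_1^\dagger+c_2Q_2+c_3\tilde Q_2^\dagger,\qquad c_1\neq0 .\tag{3.1}
$$

Here $Q_k$ and $\tilde Q_k$ are Poincaré supercharges with $R=\frac12$. They have opposite weights under $M_{12},M_{34},R_{12},R_{56}$. In particular $[H,\mathcal Q]=0$.

The superconformal algebra gives $\{Q_1,Q_1^\dagger\}=H+h$ and $\{\tilde Q_1,\tilde Q_1^\dagger\}=H-h$. The term $h$ is a combination of those four generators, with coefficients linear in the weights of the supercharge. Therefore

$$
\{\mathcal Q,\mathcal G\}=H,\qquad \mathcal G=\tfrac12\big(Q_1^\dagger+c_1^{-1}\tilde Q_1\big).\tag{3.2}
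$$

All other anticommutators in (3.2) vanish. They would carry either $\Delta=R=\pm1$ or $(M_{12},R_{12})=\pm(1,-1)$, and no generator has these charges.

Now suppose $\mathcal Q|\Psi\rangle=0$ and $\langle\Psi'|\mathcal Q=0$. By (3.2), $\langle\Psi'|e^{-\beta H}|\Psi\rangle$ is independent of $\beta\geq0$. Letting $\beta\to\infty$ gives

$$
\langle\Psi'|\Psi\rangle=\langle\Psi'|\,\Pi\,|\Psi\rangle .\tag{3.3}
$$

We apply this only when the insertions creating the two states are separated by a radial gap. The states then lie in the domain of $e^{\varepsilon\Delta}$ for some $\varepsilon>0$, so the supercharges may be applied to them.

Every 1/2 BPS state is annihilated by $\mathcal Q$. We may therefore insert $\Pi$ between any two radially separated latitudes or operators $O(x)$. It remains to find

$$
\hat W_A=\Pi\,W\,\Pi,\qquad \hat O=\Pi\,O(x)\,\Pi ,
$$

where $W$ is the latitude of area $A$.

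### 3.2 The equator and the local operator

The 1/2 BPS states are the gauge-invariant states of a matrix oscillator $a,a^\dagger$ with unit commutator, and $R=\mathrm{Tr}\,a^\dagger a$ on them [14].

By (a) we may compute $\hat O$ in the free theory. There $Z(x)$ acts as $\frac g{2\pi}a^\dagger$ and $\bar Z(x)$ as $\frac{g}{2\pi x^2}a$, while $\Phi_1$ and $\Phi_2$ have nothing to contract with. Since $Y$ is null there are no self-contractions, and

$$
\hat O=\frac{g^2}{4\pi^2}:\!\mathrm{Tr}\,(a^\dagger-a)^2\!:\tag{3.4}
$$

for every $x$.

The Gaussian measure in (b) is the ground-state distribution of $X=\frac g2(a+a^\dagger)$. A normal-ordered polynomial in $X$ acts on the vacuum as the same polynomial in $\frac g2a^\dagger$. So (b) is the statement

$$
\hat W_{2\pi}=\frac1N\mathrm{Tr}\exp\frac g2\,(a+a^\dagger).\tag{3.5}
$$

### 3.3 The jump of $O$ across a loop

Write $W[\varphi]$ for the loop with $\varphi$ inserted at a point $p$. The scalars orthogonal to $\Theta$ are normalized so that they generate variations of $\Theta$. Since $Y\cdot\Theta=0$ on the loop, $E(p)$ is one of them.

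Let $x$ approach $p$ along the plane, at distance $\ell$. At short distances any smooth loop is the 1/2 BPS line, up to corrections containing the curvature and derivatives of $\Theta$. Each derivative costs a power of $\ell$, possibly with logarithms.

The operator $O(x)$ has dimension two and is quadratic in $Y(x)$. Each term of its expansion in line operators is therefore $\ell^{-2}$ times at least the following factor for each $Y$:

- Contraction with $\Theta(p)$ gives $Y\cdot\Theta=\pm2\ell+O(\ell^2)$, with the upper sign inside the loop.
- Contraction with an $SO(5)$ index of a line operator gives $\ell$, by (c).
- Contraction with a derivative of $\Theta$ gives $\ell^2$. For the first derivative this follows from $n\cdot\dot\Theta=0$.

Only three terms survive as $\ell\to0$:

$$
O(x)\simeq k_0\,\frac{(Y\cdot\Theta)^2}{\ell^2}+k_1\,\frac{Y\cdot\Theta}{\ell}\;Y^I\,t_I(p)+k_2\,Y^IY^J\,t_{IJ}(p).\tag{3.6}
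$$

Here $t_I$ is an $SO(5)$ vector of dimension one and $t_{IJ}$ is a symmetric traceless tensor of dimension two. By (c) both are transverse scalars, so there is no further dependence on the direction of approach. Also by (c), the number of operators $t_I$ is the same as at zero coupling. On the fundamental line of $SU(N)$ there is exactly one, namely the transverse scalars $\Phi_I$.

Only the middle term of (3.6) differs between the two sides. Hence

$$
(O_{\rm in}-O_{\rm out})\,W=b\;W[E(p)] .\tag{3.7}
$$

The coefficient $b$ belongs to the straight line. It may depend on $g$ and $N$, but not on the contour.

### 3.4 Latitudes

Regard the radius $r$ and the angle $\theta$ in $\Theta$ as independent parameters. Then $r\partial_rW=[\Delta,W]$. Between 1/2 BPS states this equals $[R,W]$, and $[R,\Phi_3]=i\Phi_4$. Therefore

$$
r\partial_r\hat W=[R,\hat W]=\oint r\,dt\;\hat W[\,i\sin\theta\,\Phi_4],\qquad \partial_\theta\hat W=\oint r\,dt\;\hat W[\,n\cdot\vec\Phi\,].\tag{3.8}
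$$

Along the supersymmetric family $dr/r=d\theta/\sin\theta$, and the two insertions add up to $E/(1+r^2)$. The matrix element is independent of $t$ by the twisted rotation symmetry. Using $dA=2\pi\sin\theta\,d\theta$ and $2r/(1+r^2)=\sin\theta$, we obtain

$$
\frac{d\hat W_A}{dA}=\frac12\,\hat W_A[E].\tag{3.9}
$$

In radial quantization the left side of (3.7) is $[\hat W_A,\hat O]$. We fix $b$ at the equator. There $\partial_\theta\hat W=0$, because the loop and the external states are neutral under $R_{12}$ while $n\cdot\vec\Phi$ is charged. Equations (3.8) and (3.9) then give $\pi\hat W_{2\pi}[E]=[R,\hat W_{2\pi}]$.

On the other hand,

$$
\mathrm{Tr}(a^\dagger-a)^2=\mathrm{Tr}(a^\dagger+a)^2-4R+\text{const},
$$

and the first term commutes with (3.5). Hence $[\hat W_{2\pi},\hat O]=\frac{g^2}{\pi^2}[R,\hat W_{2\pi}]$, which is not zero. Comparing with (3.7),

$$
b=g^2/\pi\tag{3.10}
$$

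exactly. This is also the value given by a single free propagator.

Combining (3.4), (3.7), (3.9) and (3.10), we get a closed equation:

$$
\frac{d\hat W_A}{dA}=\frac1{8\pi}\big[\hat W_A,\ \mathrm{Tr}(a^\dagger-a)^2\big].\tag{3.11}
$$

The matrix $X_A=\frac g{4\pi}(A\,a^\dagger+\tilde A\,a)$ has commuting entries, satisfies the same equation, and reduces to $\frac g2(a+a^\dagger)$ at $A=2\pi$. So the solution with initial value (3.5) is

$$
\boxed{\;\hat W_A=\frac1N\mathrm{Tr}\exp\frac g{4\pi}\big(A\,a^\dagger+(4\pi-A)\,a\big)\;}\tag{3.12}
$$

Since (3.11) couples infinitely many matrix elements, we check uniqueness. For large enough $L$ the operator $L^{-\Delta}WL^{-\Delta}$ is bounded, locally uniformly in $A$. Indeed, it is the path integral over a shell containing the loop, and its squared Hilbert-Schmidt norm is a correlator of two separated loops on $S^1\times S^3$.

The operator $\mathrm{Tr}(a^\dagger-a)^2$ changes $\Delta$ by at most two and has norm $O(\Delta+N^2)$ at level $\Delta$. Iterating (3.11), the $k$-th derivative of any fixed matrix element is bounded by $c^{k+1}(k+1)!$. The matrix elements are thus analytic in $A$, and are determined by (3.5) and (3.11).

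By Section 3.1, the correlator of $n$ latitudes is $\langle0|\hat W_{A_n}\cdots\hat W_{A_1}|0\rangle$. Wick's theorem, with $\langle X_{A_k}X_{A_j}\rangle=g^2A_j\tilde A_k/(4\pi)^2$ for $j\le k$, gives (2.4).

### 3.5 Arbitrary contours

Let $\mathcal F$ be the curvature of $\mathcal A$, $\mathcal D$ the corresponding covariant derivative, and $\omega$ the area form of the unit sphere. Appendix A shows that

$$
i\mathcal F=\tfrac12E\,\omega+\mathcal Q(\cdots),\qquad \mathcal DE=\mathcal Q(\cdots).\tag{3.13}
$$

The second identity implies that, in a correlator of loops, $O(x)$ is independent of $x$ within each region bounded by the loops. By (3.7), the correlator with $E(p)$ inserted is then independent of $p$.

Deforming a loop inserts $i\mathcal F$, integrated over the swept strip. The first identity therefore gives

$$
\delta\langle W\cdots\rangle=\frac{\pi}{2g^2}\,\delta A\;\big\langle(O_{\rm in}-O_{\rm out})\,W\cdots\big\rangle ,\tag{3.14}
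$$

where $\delta A$ is the total change of the enclosed area. For latitudes this agrees with (3.9), which was derived without using (3.13).

Correlators are thus unchanged by isotopies that preserve the areas. By Moser's theorem and the connectedness of the orientation-preserving diffeomorphism group of $S^2$, such an isotopy takes any nested family to latitudes. This establishes (2.4).

### 3.6 Comparison with YM$_2$

Formula (2.4) is the zero-instanton matrix model of [6, 7]. For one latitude, (3.12) gives the rescaling $g\to g\sin\theta$ proposed in [12], both for the expectation value and for the correlators with $\mathrm{Tr}Z^J$.

For two loops in $U(N)$, put $\sigma_j=A_j\tilde A_j/(4\pi)^2$ and $\sigma=A_1\tilde A_2/(4\pi)^2$. The coefficient of $g^6$ in the connected correlator is

$$
\frac{2N^2+1}{24N}\Big[\sigma(\sigma_1^2+\sigma_2^2)+2\sigma^2(\sigma_1+\sigma_2)\Big]+\frac N4\,\sigma\sigma_1\sigma_2+\frac{N^2+1}{12N}\,\sigma^3 .\tag{3.15}
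$$

For latitudes at $\delta$ and $\pi-\delta$ this is

$$
\sin^8\frac\delta2\,\Big[\frac N{24}\big(5+4\cos\delta+\cos^2\delta\big)+\frac1{12N}\Big],
$$

the function that [8] confirmed numerically for $0.7\le\delta\le\pi/2$.

## 4 Correlator at strong coupling from supergravity

This section uses from Section 3 only the algebraic argument leading to (3.3). It is therefore an independent test of (2.4).

### 4.1 Preliminaries

The metric is $(dx^2+dz^2)/z^2+d\Theta^2$ with $\Theta\in S^5$, and the string tension is $T=\sqrt\lambda/2\pi$. At leading order, the left side of (2.5) is the free supergravity correlator $\langle\delta S_2\,\delta S_1\rangle$ [21], where

$$
\delta S=T\int_\Sigma\Big(\tfrac12\sqrt\gamma\,\gamma^{\alpha\beta}\delta g_{\alpha\beta}\,d^2\sigma+i\,\delta B\Big)\tag{4.1}
$$

and $\delta g$ is the string-frame metric fluctuation.

We assume that each loop bounds a stable BPS disc, as defined in Appendix B, and that a circle separates the two loops. After a twisted rotation this circle is $|x|=r_0$.

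On a worldsheet in conformal gauge, the function $F=(x^2+z^2-r_0^2)/z$ obeys $\partial^2F=|\partial X|^2F$, where $X$ denotes the $AdS_5$ embedding. It tends to $-\infty$ on $C_1$ and to $+\infty$ on $C_2$. By the maximum principle the two worldsheets lie on opposite sides of the hemisphere $F=0$. Since $r_0$ can be varied slightly, there is a gap between them in global Euclidean time.

The exchange is therefore the overlap of the one-particle states $\langle0|\delta S_2$ and $\delta S_1|0\rangle$. The one-particle Hilbert space is the sum of one 1/2 BPS multiplet for each $J\ge2$ [22].

### 4.2 Dual chiral primaries and the sum over all modes

Under supersymmetry, $\delta_\epsilon g_{MN}\propto\bar\epsilon\,\Gamma_{(M}\psi_{N)}$ and $\delta_\epsilon B_{MN}\propto\bar\epsilon\,\sigma_3\Gamma_{[M}\psi_{N]}$. In (4.1) these combine into

$$
\int\sqrt\gamma\;\bar\epsilon\,(1-\Gamma_\kappa)\,\Gamma^\alpha\psi_\alpha ,
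$$

where $\Gamma_\kappa$ is the $\kappa$-symmetry matrix [23]. This vanishes pointwise for the Killing spinor of $\mathcal Q$, because BPS discs preserve the supersymmetries of the loop [4, 6]. Compensating gauge transformations give only boundary terms, since the string is on shell, and these vanish for normalizable modes.

Both states are thus annihilated by $\mathcal Q$, and (3.3) applies. Each multiplet contains exactly one state with $H=0$, the one dual to $\mathrm{Tr}Z^J$. **All other states, in all Kaluza-Klein towers, cancel.**

Let $K$ be a bulk-to-boundary function, so that $\nabla_\mu\nabla_\nu K^{-1}=g_{\mu\nu}K^{-1}$. The chiral primary fluctuation of [17, 21] then takes the form

$$
\delta g_{AdS}=2Js\,(-g_{AdS}+2\,d\ln K\otimes d\ln K),\qquad \delta g_{S^5}=2Js\,g_{S^5},\qquad s=2^{J/2}\,\mathcal N_J\,K^J\,\mathcal Y(\Theta).
$$

For unit normalization $\mathcal N_J=(J+1)/(4N\sqrt J)$, and $\mathcal Y$ is the harmonic built from a symmetric traceless tensor of unit norm. Its coupling to the string is

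$$
\delta S=JT\int d^2\sigma\;s\,\big(|\partial\Theta|^2-|\partial X|^2+2|\partial\ln K|^2\big).\tag{4.2}
$$

For the inner loop and the state $\mathrm{Tr}Z^J$ we have $K=z$ and $\mathcal Y=2^{-J/2}(\Theta_3- i\Theta_4)^J$.

The latitude worldsheet [12], scaled to unit radius, is

$$
(x_1,x_2)=\sqrt{1-z^2}\,(\cos t,\sin t),\qquad \Theta_i=-\frac{x_i\cos\theta}{1+z\sin\theta},\qquad \Theta_3=\frac{z+\sin\theta}{1+z\sin\theta}.\tag{4.3}
$$

On it, for $K=z$,

$$
\delta S=2JT\int dt\;s\,\Big(d\Theta_3-K^2\,\frac{dz}{z^2}\Big).\tag{4.4}
$$

Since $\Theta_3-z=\sin\theta\,(1-z\Theta_3)$, the integral is elementary in the variable $z\Theta_3$. Restoring the radius,

$$
-\delta S=\frac{\sqrt{J\lambda}}{2N}\,\sin\theta\,\tan^J\frac\theta2 .\tag{4.5}
$$

Appendix B shows that (4.5) holds for every stable BPS disc, with $\theta$ fixed by the enclosed area. For the outer loop, $\tan\frac\theta2$ is replaced by $\cot\frac\theta2$. Multiplying the two amplitudes and summing over $J$ gives

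$$
\langle\delta S_2\,\delta S_1\rangle=\frac{\lambda}{4N^2}\,\sin\theta_1\sin\theta_2\;\frac{q^2(2-q)}{(1-q)^2},\tag{4.6}
$$

which is (2.5).

### 4.3 Metric modes at large separation

We now verify the cancellation explicitly in the limit studied in [8], namely $\theta_1\to0$ and $\theta_2\to\pi$. There $\sin\theta_1\sin\theta_2\simeq4q$, and (4.6) reduces to $2\lambda q^3/N^2$. We quote contributions in units of $\lambda q^3/N^2$.

A normalized state of dimension $\Delta$ contributes $q^\Delta$ times the product of its amplitudes on the two unit-radius worldsheets. Only $\Delta=2$ and $\Delta=3$ matter. For $\Delta=3$ we may set $\sin\theta=0$ in (4.3), so that

$$
\Theta_3=z,\qquad\Theta_i=-c\,x_i,
$$

with $c=+1$ for the first loop and $c=-1$ for the second. The $J=3$ primaries drop out, because (4.4) vanishes for $\Theta_3=z$.

**The $J=2$ primaries.** To first order in $\sin\theta$ we have $dz-d\Theta_3=2z\sin\theta\,dz$. The amplitude is therefore $(3\sqrt{2\lambda}/N)\sin\theta$ times the traceless part of

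$$
2\int_0^1dz\,z^3\,\overline{\Theta^I\Theta^J}=\mathrm{diag}\big(\tfrac1{12},\tfrac1{12},\tfrac13,0,0,0\big),
$$

where the bar is the average over $t$. The traceless part has squared norm $\frac1{12}$. The contribution is $18\cdot\frac1{12}\cdot4=6$, in agreement with [8].

**Their first descendants.** These are generated by $K=z/(1-2k\cdot x+k^2)$ on the unit hemisphere. Formula (4.4) remains valid to first order in $k$, and the state linear in $k$ has norm $2|k|$. The harmonics that couple are $\mathcal Y=\sqrt2\,\Theta_i\Theta_3$, with $k$ along $x_i$. The amplitude is

$$
\frac12\cdot\frac{3\sqrt{2\lambda}}{N}\int_0^1dz\;4z^2\,\overline{x_i\,\mathcal Y}=-c\,\frac{\sqrt\lambda}{2N}\qquad(\text{no sum on }i).
$$

The two values of $i$ contribute $-\frac12$ in total.

**The $SO(6)$ gauge fields.** They enter the metric through $d\Theta^I\to d\Theta^I+A^{IJ}\Theta^J$. Their action is $\frac{\kappa}{4}\int\sum_{I<J}F^{IJ}_{\mu\nu}F^{IJ\,\mu\nu}$ with $\kappa=N^2/8\pi^2$ [24]. By Appendix C, the normalized $\Delta=3$ modes that couple are $A^{i3}=(2\sqrt3/N)\,z^2dx_i$. They give

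$$
\delta S=\frac{2\sqrt3\,T}{N}\int d^2\sigma\,z^2\,(\Theta_3\partial\Theta_i-\Theta_i\partial\Theta_3)\cdot\partial x_i=-c\,\frac{2\sqrt{3\lambda}}N\int_0^1z^3dz=-c\,\frac{\sqrt{3\lambda}}{2N}.
$$

The two values of $i$ contribute $-\frac32$.

### 4.4 NS-NS B-field on $S^5$ and on $AdS_5$

**Legs on $S^5$.** The only $\Delta=3$ mode that couples is

$$
B=\phi\,(\Theta_1\,d\Theta_2\wedge d\Theta_3+\text{cyclic}).
$$

It is accompanied by the analogous Ramond-Ramond form in the directions $4,5,6$ [22]. Each of the two forms has mean square $\phi^2/2$ on $S^5$, so the kinetic term is $\frac\kappa2(\partial\phi)^2$. The normalized mode is $\phi=(2\sqrt2/N)z^3$. Up to a sign common to both loops, $\delta S=i\sqrt{\lambda/2}\,/N$. The contribution is $-\frac12$, again as in [8].

**Legs on $AdS_5$.** Take the NS-NS and Ramond-Ramond two-forms to be $\Theta_3B$ and $\Theta_3C$, with $B$ and $C$ two-forms on $AdS_5$. The mean of $\Theta_3^2$ on $S^5$ is $\frac16$, and the Euclidean quadratic action is

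$$
\frac\kappa6\int\Big[\tfrac12|dB|^2+\tfrac12|dC|^2+\tfrac52\big(|B|^2+|C|^2\big)+4i\,B\wedge dC\Big].
$$

With $\mathsf L=-(\star d)^2$, the $B$ propagator is $6/\kappa$ times

$$
\frac{\mathsf L+5}{(\mathsf L+5)^2+16\,\mathsf L}=\frac16\,\frac1{\mathsf L+1}+\frac56\,\frac1{\mathsf L+25}.
$$

The poles are the known masses $1$ and $5$ [22], and the first has $\Delta=3$. By Appendix C, the normalized mode that couples is $(2\sqrt6/N)\,z\,\Theta_3\,dx_1\wedge dx_2$. It gives

$$
\delta S=i\,\frac{2\sqrt{6\lambda}}N\int_0^1z^3dz=i\,\frac{\sqrt{6\lambda}}{2N},
$$

and contributes $-\frac32$.

### 4.5 Origin of the mismatch

The contributions, in units of $\lambda q^3/N^2$, are as follows.

| Modes | $\Delta$ | This work | Ref. [8] |
|---|---|---|---|
| $J=2$ primaries | 2 | $6$ | $6$ |
| First descendants | 3 | $-1/2$ | omitted |
| $SO(6)$ gauge fields | 3 | $-3/2$ | omitted |
| $B$ on $S^5$ | 3 | $-1/2$ | $-1/2$ |
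| $B$ on $AdS_5$ | 3 | $-3/2$ | $-3\sqrt2$ |
| **Total** | | $\mathbf 2$ | $11/2-3\sqrt2$ |

The total is the matrix model value. The cancellation also holds separately for each eigenvalue of $H$, as (3.2) requires. The primaries give $2$ at each of $H=0,2,4$, while the $\Delta=3$ states give $-2$ at each of $H=2,4$.

The comparison shows two separate problems in [8]. First, Appendix A of [8] discards harmonics that are charged under $R_{12}$. The worldsheet is invariant only under $M_{12}+R_{12}$, so such modes do couple when they carry compensating spin. The second and third rows are of this kind.

Second, the function $G$ in the two-form propagator of Section 4.4.1 of [8] behaves as $2^{3/2}/(8\pi^2d^3)$ at small geodesic distance $d$. A canonical Green function in five dimensions behaves as $1/(8\pi^2d^3)$. Dividing $-3\sqrt2$ by $2^{3/2}$ gives exactly our $-\frac32$.

## 5 Conclusions

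We have derived the YM$_2$ matrix model for nested 1/8 BPS loops from the 1/2 BPS circle and Ward identities, at finite $N$ and any coupling. The determinant of [5] is bypassed rather than computed, but it can have no effect on these observables. At strong coupling the full supergravity exchange agrees with the matrix model at finite separation, and no string modes are needed.

We have not treated intersecting loops, non-nested families of three or more loops, or general representations, for which $t_I$ in (3.6) need not be unique. For contours other than latitudes, the supergravity result assumes that the BPS discs exist and that a circle separates their boundaries. The gauge theory result needs neither assumption.

## A The gaugino variation

By the twisted $SO(3)$ symmetry it suffices to prove (3.13) at $x=0$. There

$$
\mathcal Q\psi=\tfrac12F_{MN}\Gamma^{MN}\epsilon_0-2\Phi_I\rho_I\epsilon_1 .
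$$

Let $\Gamma(e_1),\Gamma(e_2),\Gamma(e_3)$ be the three matrices annihilating $\epsilon_0$ in (2.3). The $e_k$ are mutually orthogonal null vectors, so

$$
\Gamma(e_l)\Gamma(e_k)\,\tfrac12F_{MN}\Gamma^{MN}\epsilon_0=4F(e_k,e_l)\,\epsilon_0 .
$$

Normalize $\epsilon_0^\dagger\epsilon_0=1$. Commuting the $\Gamma(e_k)$ to the right in the term with $\epsilon_1=\rho_3\gamma_1\rho_1\epsilon_0$, we find

$$
\tfrac14\epsilon_0^\dagger\,\Gamma(e_2)\Gamma(e_1)\,\mathcal Q\psi=F(e_1,e_2)-2i\bar Z,\qquad
\tfrac14\epsilon_0^\dagger\,\Gamma(e_3)\Gamma(e_i)\,\mathcal Q\psi=F(e_i,e_3)+2\Phi_i .
$$

The second expression is $\mathcal D_iE$ at the origin. For the first, the $x$-dependence of the scalar coupling in (2.1) gives $\mathcal F_{12}=F(e_1,e_2)-4i\Phi_3$. The first expression is therefore $\mathcal F_{12}+2iZ$. Since $\omega=4\,dx_1\wedge dx_2$ at the origin, (3.13) follows.

## B The chiral primary coupling for an arbitrary disc

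In this appendix $x\in\mathbb R^3$ is the coordinate of the frame in which the loops lie on the unit sphere, and $y=\Theta/z$. A BPS disc is a solution, smooth up to the boundary in the variables $x,z,\Theta$, of the equations [6]

$$
x^2+z^2=1,\quad x\cdot y=\text{const},\quad \star dx=z^2\,d(x\times y),\quad \star dy=\frac{x\times dx}{z^2}+z^2\,y\times dy .\tag{B.1}
$$

Write the constant as $\cot\theta$, and set

$$
r=\tan\tfrac\theta2,\qquad w_+=\cos^2\tfrac\theta2,\qquad w_-=\sin^2\tfrac\theta2,\qquad v=z\Theta .
$$

The first two equations say that $\xi_+=x+rv$ and $\xi_-=x-v/r$ are unit vectors. They coincide only on the boundary, where both trace out $C$. In terms of them,

$$
x=w_+\xi_++w_-\xi_-,\qquad v=\sqrt{w_+w_-}\,(\xi_+-\xi_-),
$$

$$
x\times dx+v\times dv=\sum_\pm w_\pm\,\xi_\pm\times d\xi_\pm,\qquad x\times y=-\frac{\xi_+\times\xi_-}{\sqrt{w_+w_-}\,|\xi_+-\xi_-|^2}.
$$

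We call the disc *stable* if $\xi_+$ has degree $1$ inside $C$ and $0$ outside, while $\xi_-$ has degree $0$ inside and $-1$ outside. This holds for (4.3), and hence for every BPS disc obtained from it by continuous deformation.

**The area forms.** Let $\omega_\pm$ be the pullbacks of $\omega$ by $\xi_\pm$. At a given point, rotate so that $\xi_\pm=(\sin\chi_\pm,0,\cos\chi_\pm)$, and define

$$
\eta_1=w_+d\chi_++w_-d\chi_-,\qquad \eta_2=\sqrt{w_+w_-}\,(d\chi_+-d\chi_-).
$$

The second components of the differential equations (B.1) read $\star dx_2=-\eta_2$ and $\star dv_2=\eta_1$. Therefore

$$
w_+\omega_++w_-\omega_-=\eta_1\wedge dx_2+\eta_2\wedge dv_2=\star dv_2\wedge dx_2-\star dx_2\wedge dv_2=0 .\tag{B.2}
$$

Integrating over a stable disc gives $w_+A=w_-\tilde A$. Thus $A=2\pi(1-\cos\theta)$, in agreement with [6].

**The coupling.** Put the operator at the south pole, outside $C$. Then $K=z/(1+x_3)$ and $s=\mathcal N_Jf^J$ with $f=K\Theta_3$. The string equations give $\partial^2K^{-1}=|\partial X|^2K^{-1}$ and $\partial^2\Theta_3=-|\partial\Theta|^2\Theta_3$. Adding the total derivative $\partial\cdot\big(f^J\partial\ln(\Theta_3/K)\big)$ inside (4.2), which has no boundary term for $J\ge2$, we obtain

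$$
\delta S=J(J-1)\,T\mathcal N_J\int f^{J-2}\,df\wedge\beta,\qquad \beta=f\star d\ln\frac{\Theta_3}K .\tag{B.3}
$$

By (B.1),

$$
(1+x_3)\,\beta=(x\times dx+v\times dv)_3+f\,z^2\,d(x\times y)_3 .
$$

Let $u_\pm$ be the stereographic coordinates of $\xi_\pm$, and define

$$
U_\pm=1+(\xi_\pm)_3=\frac2{1+|u_\pm|^2},\qquad \alpha_\pm=U_\pm\,\mathrm{Im}(\bar u_\pm du_\pm),\qquad \psi=\arg(u_+-u_-).
$$

Then $d\alpha_\pm=\omega_\pm$ and $(\xi_\pm\times d\xi_\pm)_3=U_\pm\alpha_\pm$. We also have $|\xi_+-\xi_-|^2=U_+U_-|u_+-u_-|^2$ and $(\xi_+\times\xi_-)_3=U_+U_-\,\mathrm{Im}(\bar u_+u_-)$. Differentiating their ratio gives

$$
z^2\,d(x\times y)_3=-\sqrt{w_+w_-}\,\big[\,2(U_+-U_-)\,d\psi+U_-\alpha_+-U_+\alpha_-\big].
$$

Using $U_+=(1+x_3)(1+rf)$ and $U_-=(1+x_3)(1-f/r)$, we find

$$
\beta=(1+f^2)\,\alpha-2f^2\,d\psi,\qquad \alpha=w_+\alpha_++w_-\alpha_- .
$$

By (B.2), $\alpha$ is closed. Hence $\delta S=JT\mathcal N_J\int d\Lambda$, with

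$$
\Lambda=\Big(f^{J-1}+\frac{J-1}{J+1}f^{J+1}\Big)\alpha-2\,\frac{J-1}{J+1}\,f^{J+1}\,d\psi .
$$

The form $\Lambda$ vanishes on the boundary, where $f=0$. It is singular only where $u_+$ or $u_-$ is infinite. We may assume that these points are isolated, by moving the operator slightly and using continuity.

At the poles of $u_+$ we have $f=-1/r$. They all have the same residue per unit degree, and their degrees sum to zero, so they cancel. At the poles of $u_-$ we have $f=r$, $\alpha\to2w_-\,d\arg u_-$ and $d\psi\to d\arg u_-$, so that

$$
\Lambda\to\frac{2\,r^J\sin\theta}{J+1}\;d\arg u_- .
$$

The total winding of $u_-$ around these points is $+1$, since $\xi_-$ has degree $-1$ at the south pole. Stokes' theorem gives

$$
\delta S=-\frac{4\pi JT\mathcal N_J}{J+1}\,r^J\sin\theta ,
$$

which is (4.5). The result for the outer loop follows from the symmetry $x\to-x$ of (B.1), which sends $\theta\to\pi-\theta$ and $\xi_\pm\to-\xi_\mp$.

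## C Normalization of the lowest modes

Consider a $p$-form on $AdS_5$ with action $\frac12\int(|dB|^2+m^2|B|^2)$ and dimension $\Delta$. Its normalized primary mode is

$$
\sqrt{C_{\Delta,p}}\;z^{\Delta-p}\,dx^{\mu_1}\wedge\dots\wedge dx^{\mu_p},
$$

where $C_{\Delta,p}$ is the coefficient of the boundary limit of the propagator.

That limit is $C_{\Delta,p}$ times the image of $z^{\Delta-p}dx^{\mu_1}\wedge\dots\wedge dx^{\mu_p}$ under inversion. Its component along the same directions is

$$
C_{\Delta,p}\,\frac{z^{\Delta-p}}{(z^2+x^2)^\Delta}\Big(1-\frac{2(x_{\mu_1}^2+\dots+x_{\mu_p}^2)}{z^2+x^2}\Big).
$$

Green's theorem requires the integral of this expression over $x$ to equal $z^{4-\Delta-p}/(2\Delta-4)$. Performing the integral gives

$$
C_{\Delta,p}=\frac{\Delta(\Delta-1)}{2\pi^2(\Delta-p)},
$$

in line with the $p$-form correlators of [25]. For $\Delta=3$ and $p=0,1,2$ the values are $1/\pi^2$, $3/2\pi^2$ and $3/\pi^2$. The massless case $p=1$ agrees with the current correlator of [24]. Dividing by $\kappa$ and taking the square root gives the coefficients $2\sqrt2/N$, $2\sqrt3/N$ and $2\sqrt6/N$ used in Section 4.
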